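# Growth of the u-invariant in towers of quadratic extensions

Claude

*Autonomous unpublished manuscript*

## Introduction

All fields have characteristic different from 2, and all quadratic forms are nondegenerate. The *u-invariant* $u(K)$ of a field $K$ is the supremum of the dimensions of its anisotropic quadratic forms.

Let $L/K$ be a finite extension. Elman and Lam [EL] proved that $u(L)\le \frac32u(K)$ when $L/K$ is quadratic. Leep [Le] proved that in general
$$u(L)\le \frac{[L:K]+1}{2}\,u(K).$$
Examples in which the invariant increases came after Merkurjev's index reduction theorem [Me]. Leep and Merkurjev [LM] constructed extensions in which it increases by 2. Mináč and Wadsworth [MW] showed, with $u(K)$ a power of 2, that the ratio $u(L)/u(K)$ can reach 2 in odd degree and $3/2$ in even degree.

For a tower of $n$ quadratic extensions, iterating the bound of Elman and Lam allows a ratio of $(3/2)^n$. To my knowledge, no ratio larger than $3/2$ has been obtained in such a tower. This leaves the question of whether growth can accumulate at all over successive quadratic steps.

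*We show that it can. The ratio can reach $7/4$ in a biquadratic extension and $15/8$ in a cyclic quartic extension. In multiquadratic extensions it can exceed any number smaller than 2.*

Our bound is expressed through a permutation module. Let $l/k$ be a finite separable extension with Galois closure $m/k$. Put $G=\mathrm{Gal}(m/k)$ and $H=\mathrm{Gal}(m/l)$, and let $I$ be the augmentation ideal of $\mathbf F_2[G]$. Define the *depth* of $l/k$ by
$$h(l/k)=\sup\{\,j\ge0 : I^j\,\mathbf F_2[G/H]\ne0\,\}.$$
It is finite exactly when $G$ is a 2-group, that is, when $l/k$ is a tower of quadratic extensions. In degree $2^n$ it equals $n$ for a multiquadratic extension and $2^n-1$ for a cyclic one (Proposition 2.2).

The main result is the following (Theorem 4.1).

**Theorem A.** *Let $l/k$ be a finite separable extension of depth $h$, with Galois closure $m/k$. Let $u\ge4$ be an even integer. There is an extension $K/k$, linearly disjoint from $m$, such that $u(K)=u$ and the field $L=K\otimes_kl$ satisfies the following.*

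(i) *If $l/k$ is a tower of quadratic extensions, then*
$$u(L)\ \ge\ 2u-2\left\lceil \frac{u}{2^{h+1}}\right\rceil .$$
*In this case one can also arrange that the absolute Galois group of $K$ is a pro-2 group of cohomological dimension 2.*

(ii) *If $l/k$ is not a tower of quadratic extensions, then $u(L)\ge2u$.*

For example, a field of $u$-invariant 8 can have a biquadratic extension of $u$-invariant at least 14, although each of its quadratic extensions has $u$-invariant at most 12. Part (ii) gives a ratio of at least 2 in every degree $\ge3$, including the even degrees.

We construct $K$ by Merkurjev's method, adjoining function fields of quadrics of dimension $u+1$. During this process we must keep a division algebra of large degree over $L$. We do so by controlling a whole Galois module of Brauer classes at once (Theorem 3.1).

For a nonzero vector $v$ of an $\mathbf F_2[G]$-module, put $h(v)=\sup\{j:I^jv\ne0\}$. For an integer $s\ge1$, put
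$$\lambda_j=2s-\lfloor s/2^j\rfloor\quad(0\le j<\infty),\qquad \lambda_\infty=2s+1 .$$

**Theorem B.** *Let $M/F$ be a finite Galois extension with group $G$, let $V$ be an $\mathbf F_2[G]$-module, and let $\alpha:V\to\mathrm{Br}(M)$ be a $G$-equivariant homomorphism. Suppose that*
$$\mathrm{ind}\,\alpha(v)\ge2^{\lambda_{h(v)}}\qquad\text{for all }v\ne0 .$$
*Then the same inequalities hold over $M(q)$, for every quadratic form $q$ of dimension $2s+3$ defined over $F$.*

The idea of exploiting the Galois invariance of objects defined over the base field comes from [LM] and [MW]. The additional step here is an induction along the powers of $I$, in which the index of each class is protected by that of a class of depth one less.

These results fall short of the larger question of whether $u(L)/u(K)$ is bounded independently of the degree. That question is not settled here. Section 5 gives consequences for rational function fields and states what remains open.

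## §1. Recollections and preliminaries

We use the standard facts on quadratic forms and Clifford algebras in [La]. We write $F(q)$ for the function field of the projective quadric defined by $q$. If $\dim q\ge3$, it is a regular extension of $F$. It is also an extension of degree at most 2 of a purely transcendental extension of $F$.

For $\beta\in\mathrm{Br}(F)$ with $2\beta=0$, put
$$\ell(\beta)=\log_2\mathrm{ind}\,\beta .$$
We shall use the following classical properties.

- One has $\ell(\beta+\beta')\le\ell(\beta)+\ell(\beta')$.
- Field automorphisms preserve $\ell$, and field extensions do not increase it.
- Purely transcendental extensions and finite extensions of odd degree preserve $\ell$. A quadratic extension lowers it by at most 1.
- Over a directed union of extensions of $F$, its value is the minimum of its values over the members of the union.

**Theorem 1.1** (Merkurjev [Me]; see also [EKM], §30). *Let $D$ be a central division algebra over $F$, and let $q$ be a quadratic form over $F$ of dimension at least 3. Then $D\otimes_FF(q)$ fails to be a division algebra if and only if there is a unital $F$-algebra homomorphism $C_0(q)\to D$.*

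**Corollary 1.2.** *Let $\beta\in\mathrm{Br}(F)$ with $2\beta=0$.*

(i) *If $\dim q=2s+3$ and $c$ is the Brauer class of $C_0(q)$, then*
$$\ell(\beta_{F(q)})\ \ge\ \min\bigl(\ell(\beta),\ s+\ell(\beta+c)\bigr).$$

(ii) *If $q$ is a 3-fold Pfister form, then $\ell(\beta_{F(q)})=\ell(\beta)$.*

*Proof.* Let $D$ be the division algebra of class $\beta$.

In case (i), the algebra $C_0(q)$ is central simple of degree $2^{s+1}$, and $2c=0$. Suppose that the index of $\beta$ drops over $F(q)$. By Theorem 1.1 and the double centralizer theorem, $D\simeq C_0(q)\otimes_FD'$ for a division algebra $D'$ of class $\beta+c$. Hence
$$\ell(\beta)=s+1+\ell(\beta+c).$$
Passing to $F(q)$ lowers $\ell$ by at most 1, which gives the inequality.

In case (ii), one has $C_0(q)\simeq M_8(F)\times M_8(F)$. This algebra has no unital homomorphism to a division algebra. ∎

**Lemma 1.3.** *Let $\beta\in\mathrm{Br}(F)$ be a nonzero sum of classes of quaternion algebras. Then $u(F)\ge2\ell(\beta)+2$.*

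*Proof.* Take the orthogonal sum of the norm forms of these quaternion algebras, and let $\varphi$ be its anisotropic part. The form $\varphi$ has trivial discriminant and Clifford invariant $\beta$. Its dimension is $2n$, with $n>0$ because $\beta\neq0$. Each of the two simple factors of $C_0(\varphi)$ has degree $2^{n-1}$ and class $\beta$. Therefore $\ell(\beta)\le n-1$. ∎

**Lemma 1.4.** *Let $x_1,y_1,\dots,x_n,y_n$ be independent variables over $F$. Over $F(x_1,y_1,\dots,x_n,y_n)$, the class $\sum_i(x_i,y_i)$ has index $2^n$.*

*Proof.* Let $R$ be the skew polynomial algebra over $F$ on generators $X_i,Y_i$, where $X_iY_i=-Y_iX_i$ and all other pairs of generators commute. Comparing leading monomials shows that $R$ is a domain. Put $x_i=X_i^2$ and $y_i=Y_i^2$, and invert the nonzero elements of the central subring $F[x_1,y_1,\dots,x_n,y_n]$. The result is the tensor product of the quaternion algebras $(x_i,y_i)$. It is a domain of finite dimension over a field, hence a division algebra. ∎

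## §2. The depth of an extension

Let $G$ be a finite group, and let $I\subset\mathbf F_2[G]$ be the augmentation ideal. We agree that $\infty-1=\infty$.

**Lemma 2.1.** *Let $v$ be a nonzero vector of an $\mathbf F_2[G]$-module, with $h(v)\ge1$. There is $\sigma\in G$ such that $w=(\sigma-1)v$ is nonzero and $h(w)=h(v)-1$.*

*Proof.* The elements $\sigma-1$ span $I$ as a vector space. Hence, for $j\ge1$,
$$I^jv=\sum_{\sigma\in G}I^{j-1}(\sigma-1)v .$$
Since $Iv\ne0$, some vector $(\sigma-1)v$ is nonzero. There are finitely many such vectors, and one of largest depth has the required property. ∎

**Proposition 2.2.** *Let $l/k$, $G$ and $H$ be as in the introduction. Let $e\in\mathbf F_2[G/H]$ be the basis vector given by the coset $H$.*

(i) *One has $h(l/k)=h(e)$.*

(ii) *The depth is finite if and only if $G$ is a 2-group.*

(iii) *If $G$ is a 2-group and $[l:k]=2^n$, then $h(l/k)\ge n$. The depth equals $n$ if $l/k$ is multiquadratic, and $2^n-1$ if $l/k$ is cyclic.*

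*Proof.* Put $V=\mathbf F_2[G/H]$. The vector $e$ generates $V$, and $I^j$ is a two-sided ideal. So $I^jV=I^je$, which proves (i).

If $G$ is a 2-group, then $I$ is nilpotent. Conversely, suppose that $I^jV=0$. For every $\sigma\in G$, the operator $\sigma^{2^j}-1=(\sigma-1)^{2^j}$ vanishes on $V$. The action of $G$ on $G/H$ is faithful, so $G$ is a 2-group. This proves (ii).

For (iii), choose subgroups $H=H_0\subset H_1\subset\dots\subset H_n=G$, each of index 2 in the next, and elements $\sigma_i\in H_i\setminus H_{i-1}$. The vector $(\sigma_n-1)\cdots(\sigma_1-1)e$ is the sum of all the cosets, so it is nonzero. In the multiquadratic case,
$$V=\mathbf F_2[G]=\mathbf F_2[X_1,\dots,X_n]/(X_1^2,\dots,X_n^2),\qquad I=(X_1,\dots,X_n).$$
In the cyclic case, $V=\mathbf F_2[X]/(X^{2^n})$ and $I=(X)$. The two values follow. ∎

## §3. Theorem B

Fix an integer $s\ge1$, and let $\lambda_j$ be as in the introduction. Then
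$$\lambda_0=s,\qquad \lambda_j=s+\left\lceil \lambda_{j-1}/2\right\rceil\quad(1\le j\le\infty).\tag{3.1}$$
For finite $j$, this follows from $\lfloor\lfloor s/2^{j-1}\rfloor/2\rfloor=\lfloor s/2^j\rfloor$. For $j=\infty$, it is the identity $2s+1=s+(s+1)$.

Let $M/F$ be a finite Galois extension with group $G$. Let $V$ be an $\mathbf F_2[G]$-module, and let $\alpha:V\to\mathrm{Br}(M)$ be a $G$-equivariant homomorphism. Call an extension $E/F$ *admissible* if $M_E=M\otimes_FE$ is a field and
$$\ell\bigl(\alpha(v)_{M_E}\bigr)\ge\lambda_{h(v)}\qquad\text{for all }v\in V\setminus\{0\}.$$
In that case $M_E/E$ is Galois with group $G$, and the map $v\mapsto\alpha(v)_{M_E}$ is again equivariant.

**Theorem 3.1** (Theorem B). *If $E/F$ is admissible and $q$ is a quadratic form of dimension $2s+3$ over $E$, then $E(q)/F$ is admissible.*

*Proof.* We may assume that $E=F$. Since $F(q)/F$ is regular, $M\otimes_FF(q)=M(q)$ is a field.

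Let $c\in\mathrm{Br}(M)$ be the class of $C_0(q)\otimes_FM$. It satisfies $2c=0$. *It is fixed by $G$, because $q$ is defined over $F$.*

Let $v\ne0$, and put $j=h(v)$ and $\beta=\alpha(v)+c$. We know that $\ell(\alpha(v))\ge\lambda_j$. By Corollary 1.2 (i), applied over $M$, it suffices to prove
$$s+\ell(\beta)\ge\lambda_j.\tag{3.2}$$

If $j=0$, this holds because $\lambda_0=s$.

Suppose that $1\le j\le\infty$. By Lemma 2.1, there is $\sigma\in G$ such that $w=(\sigma-1)v$ is nonzero and has depth $j-1$. Since $\sigma c=c$,
$$\sigma\beta-\beta=\alpha(w).$$
Admissibility and the subadditivity of $\ell$ give
$$\lambda_{j-1}\le\ell(\alpha(w))\le\ell(\sigma\beta)+\ell(\beta)=2\ell(\beta).$$
As $\ell(\beta)$ is an integer, we obtain $\ell(\beta)\ge\lceil\lambda_{j-1}/2\rceil$. Now (3.2) follows from (3.1). ∎

**Lemma 3.2.**

(i) *A directed union of admissible extensions is admissible.*

(ii) *If $E$ is admissible and $q$ is a 3-fold Pfister form over $E$, then $E(q)$ is admissible.*

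(iii) *Suppose that $G$ is a 2-group. If $E$ is admissible, then so is every finite extension of $E$ of odd degree.*

*Proof.* Statement (i) follows from the behaviour of $\ell$ under directed unions. Statement (ii) follows from Corollary 1.2 (ii) and the regularity of $E(q)/E$.

For (iii), let $E'/E$ have odd degree. Since $[M_E:E]$ is a power of 2, the algebra $M_{E'}$ is a field, of odd degree over $M_E$. The indices are therefore unchanged. ∎

## §4. Theorem A

**Theorem 4.1** (Theorem A). *Let $l/k$ be a finite separable extension of depth $h$, with Galois closure $m/k$. Let $u\ge4$ be even. There is an extension $K/k$, linearly disjoint from $m$, such that $u(K)=u$ and $L=K\otimes_kl$ satisfies*
$$u(L)\ge 2u-2\lceil u/2^{h+1}\rceil\quad\text{if }h<\infty,\qquad\quad u(L)\ge2u\quad\text{if }h=\infty .$$
*If $h<\infty$, one can also arrange that the absolute Galois group of $K$ is a pro-2 group of cohomological dimension 2.*

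*Proof.* Write $u=2s+2$, so that $s\ge1$. Put $G=\mathrm{Gal}(m/k)$ and $H=\mathrm{Gal}(m/l)$.

*The initial field.* Let $S$ be the disjoint union of the $G$-set $G/H$ and one fixed point $*$. Put $V=\mathbf F_2[S]$, and let $e\in S$ be the coset $H$. Take independent variables $x_{a,i},y_{a,i}$ for $a\in S$ and $1\le i\le2s+1$, and put
$$M=m(x_{a,i},y_{a,i}).$$
Let $G$ act on $M$ through its action on $m$ and by permuting the indices $a$. Put $F=M^G$. By Galois descent,
$$M=F\otimes_km,\qquad M^H=F\otimes_kl .$$
Define an equivariant homomorphism $\alpha:V\to\mathrm{Br}(M)$ on the basis $S$ by
$$\alpha(a)=\sum_{i=1}^{2s+1}(x_{a,i},y_{a,i}).$$
By Lemma 1.4, every $v\ne0$ satisfies $\ell(\alpha(v))\ge2s+1\ge\lambda_{h(v)}$. So $F$ itself is admissible.

*The tower.* Let $E$ be an admissible extension of $F$. Well-order the diagonal forms of dimension $2s+3$ over $E$. Adjoin their function fields one after another, taking unions at limit ordinals. By Theorem 3.1 and Lemma 3.2 (i), the resulting field $\Phi(E)$ is admissible. Every form of dimension $2s+3$ over $E$ is isotropic over $\Phi(E)$.

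Put $K_0=F$, $K_{n+1}=\Phi(K_n)$ and $K=\bigcup_nK_n$. The field $K$ is admissible. In particular $K\otimes_km=M_K$ is a field, so $K$ is linearly disjoint from $m$. Every quadratic form over $K$ is defined over some $K_n$. Hence
$$u(K)\le2s+2 .$$

*The lower bounds.* The variables $x_{*,i},y_{*,i}$ lie in $K$. The class $\sum_i(x_{*,i},y_{*,i})\in\mathrm{Br}(K)$ restricts to $\alpha(*)_{M_K}$. Its index is therefore at least $2^{\lambda_0}=2^s$. Lemma 1.3 gives $u(K)\ge2s+2$, so $u(K)=u$.

Likewise, the variables $x_{e,i},y_{e,i}$ lie in $L$. By Proposition 2.2 (i), we have $h(e)=h$. So the class $\sum_i(x_{e,i},y_{e,i})\in\mathrm{Br}(L)$ has index at least $2^{\lambda_h}$, and Lemma 1.3 gives
$$u(L)\ge2\lambda_h+2 .$$
For $h=\infty$, the right side is $4s+4=2u$. For $h<\infty$, it is
$$4s+4-2\bigl(\lfloor s/2^h\rfloor+1\bigr)=2u-2\lceil (s+1)/2^h\rceil=2u-2\lceil u/2^{h+1}\rceil .$$

*The Galois group.* Suppose that $h<\infty$, so that $G$ is a 2-group. Enlarge $\Phi(E)$ in two further steps. First adjoin the function fields of all 3-fold Pfister forms over $E$. Then pass to the fixed field of a Sylow 2-subgroup of the absolute Galois group. By Lemma 3.2, the enlarged field is still admissible, so all the preceding conclusions hold.

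Every separable polynomial over $K$ now has its coefficients in some $K_n$ with $n\ge1$, and its Galois group over $K_n$ is a 2-group. Hence the absolute Galois group of $K$ is a pro-2 group.

Every 3-fold Pfister form over $K$ is isotropic, hence hyperbolic. So every symbol in $H^3(K,\mathbf Z/2)$ vanishes. These symbols generate the group [Vo], and therefore $H^3(K,\mathbf Z/2)=0$. For a pro-2 group, this implies cohomological dimension at most 2 ([Se], I.4.1). The dimension is exactly 2, because $\mathrm{Br}(K)$ contains an element of order 2. ∎

*Remark 4.1.1.* In a cubic extension, Leep's bound reads $u(L)\le2u(K)$. So the value $\lambda_\infty=2s+1$ in Theorem 3.1 cannot be increased without a further hypothesis on the group or on the module.

## §5. Ratios and rational function fields

**Corollary 5.1.** *Let $u\ge4$ be even. In each of the following cases, there are a field $K$ with $u(K)=u$ and an extension $L/K$ of the stated kind that satisfies the stated inequality.*

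(i) *If $2^{n+1}$ divides $u$: a multiquadratic extension of degree $2^n$, with $u(L)\ge(2-2^{-n})u$.*

(ii) *If $d$ is a power of 2 and $2^d$ divides $u$: a cyclic extension of degree $d$, with $u(L)\ge(2-2^{1-d})u$.*

(iii) *For any $d\ge3$: an extension of degree $d$, with $u(L)\ge2u$.*

*Proof.* Every finite group is a Galois group over some field of characteristic zero. For (i) and (ii), apply Theorem 4.1 and Proposition 2.2 (iii). For (iii), start from an extension of degree $d$ whose Galois closure has group $S_d$. ∎

**Corollary 5.2.** *For every even $u\ge4$, there is a field $K$ with the following properties.*

(i) *The absolute Galois group of $K$ is a pro-2 group of cohomological dimension 2.*

(ii) *One has $u(K)=u$, and some multiquadratic extension $L/K$ has $u(L)\ge2u-2$.*

(iii) *One has $u(K(t))\ge4u-4$.*

*Proof.* Apply Theorem 4.1 to a multiquadratic extension of degree $2^n$, where $2^{n+1}\ge u$. This gives (i) and (ii).

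Write $L=K[t]/(P)$. Let $\varphi$ be an anisotropic diagonal form of dimension $2u-2$ over $L$. Lift its coefficients to $K[t]$, obtaining a form $\widetilde\varphi$. Both residue forms of $\widetilde\varphi\perp P\widetilde\varphi$ at $P$ equal $\varphi$. By Springer's theorem on discretely valued fields ([La], VI.1), this form of dimension $4u-4$ is anisotropic over $K(t)$. ∎

**Question 5.3.** *Does the inequality $u(L)\le2u(K)$ hold for every finite extension $L/K$?*

By Corollary 5.1, no constant smaller than 2 can work, even for multiquadratic extensions. In the other direction, suppose that a field $K$ of finite $u$-invariant had finite separable extensions of unbounded $u$-invariant. The proof of Corollary 5.2 would then give $u(K(t))=\infty$. I do not know whether such a field exists.
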